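\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of a Viro--Zvonilov-type inequality]
{A short proof of the Viro--Zvonilov-type inequality\\
for $Q$-flexible curves of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\begin{minipage}{.89\textwidth}\bfseries
We lift a $Q$-flexible plane curve of odd degree $m$ to the ellipsoid, where
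adding one plane section makes its homology class even. Arnold's classical
argument then gives a short proof of Saint-Criq's bound $(m-1)^2/4$ on the
number of non-empty ovals. Only orientable surfaces occur, and no quotient by
complex conjugation is taken. The proof also shows that the bound is never
attained when $m\geqslant3$.
\end{minipage}\end{center}
\bigskip

Consider a flexible curve $F\subset\CP^2$ whose degree $m$ is odd. Each oval of
$\RR F$ is the outer boundary of one component of $\RP^2\sm\RR F$. Write
$\ell^+$, $\ell^0$ and $\ell^-$ for the numbers of ovals for which this
component has positive, zero and negative Euler characteristic. Thus
$\ell^0+\ell^-$ counts the ovals that have another oval inside. In even degree,
such numbers are bounded by the method of Arnold [1971], which uses the double
cover of the plane branched along the curve. In odd degree that cover does not
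exist. Viro and Zvonilov [1992] used instead a cover whose order is the largest
prime power $h(m)$ dividing $m$, and obtained
$$\ell^0+\ell^-\leqslant\frac{(m-3)^2}{4}+\frac{m^2-h(m)^2}{4h(m)^2}.$$
Saint-Criq [2024, Theorem 3.11] found a bound that does not depend on the
arithmetic of $m$, for curves that meet a conic $Q$ without real points
transversely in $2m$ points. He proved that such a \emph{$Q$-flexible} curve has
$\ell^0+\ell^-\leqslant(m-1)^2/4$, and that it is of type I in case of equality.
We give a short proof of this theorem, in the following stronger form.

\begin{maintheorem}
Every $Q$-flexible curve $F$ of odd degree $m$ satisfies
$$\ell^0+\ell^-\leqslant\frac{(m-1)^2}{4}.$$
Equality can hold only for $m=1$, and $F$ is then of type I.
\end{maintheorem}

The original proof descends to $\CP^2/\conj\cong\mathbf{S}^4$, ascends to
$\overline{\CP}{}^2$, builds there a non-orientable surface whose normal Euler
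number is assembled from half-integer relative ones, and branches over that
surface. For the rank estimate and the extremal case it relies on
[Viro and Zvonilov 1992]. We replace these steps by one observation. The double
cover of $\CP^2$ branched along $Q$ is a quadric, on which $Q$ becomes a plane
section. The lift of $F$ together with this section has even class. Moreover,
the section joins the two halves of a type I curve, so the cycles in Arnold's
method are linearly independent and no extremal case has to be analysed.

The remaining ideas are not new. Adding an auxiliary curve to correct the parity
goes back to Zvonilov [1979], who added a real line. The use of $Q$ is
Saint-Criq's, and our branch surface is the counterpart upstairs of his (see
Section~\ref{sec:further}). The cycles, and the computation of their
intersections by a vector field, are Arnold's. Their independence is tested with
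Smith's sequence, as in [Viro and Zvonilov 1992] and [Zvonilov 2022].
Arnold-type inequalities on the ellipsoid are also known; see for instance
[Mikhalkin 1992, \S4.5.2]. We use none of these inequalities as an input. Apart
from textbook topology, we quote only the existence and the signature of double
branched covers.

Section~\ref{sec:prelim} recalls the definitions and the facts on double covers.
Section~\ref{sec:branch} constructs the branch surface, and
Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:further} relates
the two proofs and treats curves with more than $2m$ points on $Q$.

\section{Preliminaries}\label{sec:prelim}

Let $\conj$ be the complex conjugation of $\CP^2$, and let $Q$ be a nonsingular
real conic without real points. After a real change of coordinates,
$Q=\{z_0^2+z_1^2+z_2^2=0\}$.

\subsection*{Flexible curves}

\begin{definition}[Viro 1984; Saint-Criq 2024]\label{def:flexible}
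A \emph{flexible curve of degree $m\geqslant1$} is a smooth closed connected
oriented surface $F\subset\CP^2$, invariant under $\conj$, such that
$[F]=m[\CP^1]$, $\chi(F)=3m-m^2$, and
$$T_xF=T_x\RR F\oplus\ii T_x\RR F\quad\text{at each point $x$ of }
\RR F=F\cap\RP^2.$$
It is \emph{$Q$-flexible} if it meets $Q$ transversely in exactly $2m$ points.
\end{definition}

The set $\RR F$ is a disjoint union of circles. When $m$ is odd, exactly one of
them, denoted by $J$, is non-contractible in $\RP^2$; the others are the
\emph{ovals}. The conjugation exchanges the two sides in $F$ of each circle. So
for any component $U$ of $F\sm\RR F$, the closure of $U\cup\conj(U)$ is open and
closed in $F$. Hence $F\sm\RR F$ either has two components, exchanged by $\conj$
(\emph{type I}), or is connected (\emph{type II}).

\subsection*{Double branched covers}

\begin{theorem}[{Rokhlin 1971, \S2; Hirzebruch 1969}]\label{thm:cover}
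Let $X$ be a smooth closed oriented simply connected $4$-manifold, and let
$B\subset X$ be a smooth closed connected oriented surface whose class is
divisible by $2$. There is a double cover $\Theta:Y\to X$ branched along $B$,
with $Y$ closed and connected. For the orientation of $Y$ induced from $X$,
$$\chi(Y)=2\chi(X)-\chi(B)\quad\text{and}\quad
\sigma(Y)=2\sigma(X)-\tfrac12\,B\cdot B.$$
\end{theorem}

Triangulate $(X,B)$ and lift the cells to $Y$. The \emph{transfer} $t$ sends a
simplex not contained in $B$ to the sum of its two lifts. The next lemma is
standard Smith theory; compare [Lee and Weintraub 1995].

\begin{lemma}\label{lem:transfer}
In the setting of Theorem~\ref{thm:cover}:
\begin{itemize}
\item[(i)] the map $t_*:H_2(X,B;\ZZ/2)\to H_2(Y;\ZZ/2)$ is injective;
\item[(ii)] $b_2(Y)=\chi(Y)-2$, and the torsion subgroup of $H_2(Y;\ZZ)$ has odd
order.
\end{itemize}
\end{lemma}

\begin{proof}
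With coefficients in $\ZZ/2$, the sequence of chain complexes
$$0\to C_*(X,B)\xrightarrow{\ t\ }C_*(Y)\xrightarrow{\ \Theta_*\ }C_*(X)\to0$$
is exact. Since $H_3(X)=0$, its long exact sequence gives (i). Since $H_1(X)=0$
and $B$ is connected, we have $H_1(X,B)=0$, and the same sequence gives
$H_1(Y;\ZZ/2)=0$. So $H_1(Y;\ZZ)$ is finite of odd order, and (ii) follows by
Poincar\'e duality and universal coefficients.
\end{proof}

\section{The branch surface of an odd degree curve}\label{sec:branch}

From now on, $F$ is a $Q$-flexible curve of odd degree $m$, and
$$X=\{z_0^2+z_1^2+z_2^2=z_3^2\}\subset\CP^3.$$
This quadric is isomorphic to $\CP^1\times\CP^1$, so it is simply connected,
with $\chi(X)=4$ and $\sigma(X)=0$. Forgetting $z_3$ defines a holomorphic
double cover $\pi:X\to\CP^2$ branched along $Q$. It determines two disjoint
spheres in $X$:
\begin{itemize}
\item the plane section $E=\pi^{-1}(Q)=X\cap\{z_3=0\}$, with $E\cdot E=2$;
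\item the real ellipsoid $S=\pi^{-1}(\RP^2)=X\cap\RP^3$, along which
$TX=TS\oplus\ii TS$.
\end{itemize}
The map $S\to\RP^2$ is the universal cover. Put $\Gamma=\pi^{-1}(\RR F)$, a
non-empty union of disjoint circles in $S$.

\begin{proposition}\label{prop:B}
There is a smooth closed connected oriented surface $B\subset X$, equal to
$\pi^{-1}(F)$ near $S$, such that
$$[B]=(m+1)[E],\qquad\chi(B)=2-2m^2,\qquad B\sm\Gamma\text{ is connected}.$$
\end{proposition}

\begin{proof}
Let $\tilde F=\pi^{-1}(F)$. Near a point of $F\cap Q$, choose coordinates in
which $\pi(a,b)=(a,b^2)$. By transversality, $F$ is a graph $a=f(b)$, so
$\tilde F$ is the graph $a=f(b^2)$. Hence $\tilde F$ is smooth and meets $E$
transversely in $2m$ points, and $\chi(\tilde F)=2\chi(F)-2m$. As $\pi$ is
transverse to $F$ and pulls a line back to a plane section, $\tilde F$ is
oriented and has class $m[E]$.

Near each double point of $\tilde F\cup E$, replace the two crossing discs by an
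annulus with the same oriented boundary, a Hopf link. The resulting embedded
surface $B$ has class $(m+1)[E]$, and
$$\chi(B)=(2\chi(F)-2m)+2-4m=2-2m^2.$$

The set $F\cap Q$ is non-empty and invariant under $\conj$, so it meets every
component of $F\sm\RR F$. Every component of $\tilde F\sm\Gamma$ therefore meets
$E$, and is joined to the punctured sphere $E$ by at least one annulus. Thus
$B\sm\Gamma$ is connected, and so is its closure $B$.
\end{proof}

Since $\pi$ is a local biholomorphism near $S$, we have $B\cap S=\Gamma$ and
$TB=T\Gamma\oplus\ii T\Gamma$ along $\Gamma$. In particular $TB\cap TS=T\Gamma$,
that is, the intersection is clean. So every point of $\Gamma$ has a smooth
chart in which
\begin{equation}\label{eq:chart}
S=\{x_3=x_4=0\}\quad\text{and}\quad B=\{x_2=x_4=0\}.\tag{$*$}
\end{equation}

\section{Proving the strict inequality}\label{sec:proof}

\subsection*{Branching over $B$}

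Because $m+1$ is even, Theorem~\ref{thm:cover} provides a double cover
$\Theta:Y\to X$ branched along $B$.

\begin{proposition}\label{prop:b2}
We have $b_2^+(Y)=\frac12(m-1)^2+1$.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:cover} gives $\chi(Y)=2m^2+6$ and $\sigma(Y)=-(m+1)^2$. By
Lemma~\ref{lem:transfer}, $b_2(Y)=2m^2+4$. Hence
$2b_2^+(Y)=b_2(Y)+\sigma(Y)=(m-1)^2+2$.
\end{proof}

\subsection*{The cycles over the regions}

Call the components of $S\sm\Gamma$ \emph{regions}. For a region $R$ with
closure $\overline R$, put $\hat R=\Theta^{-1}(\overline R)$.

\begin{lemma}\label{lem:double}
The set $\hat R$ is the double of $\overline R$, and so is a closed orientable
topological surface.
\end{lemma}

\begin{proof}
Let $\gamma$ be a loop in $R$. Take a vector field $u$ on $S$ that is transverse
to $\Gamma$ and vanishes on $\gamma$. Along $\Gamma$, the field $\ii u$ is
transverse to $TS+TB=TS\oplus\ii T\Gamma$, which is the hyperplane $x_4=0$ in
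\eqref{eq:chart}. Pushing $S$ slightly along $\ii u$ thus gives a sphere that
contains $\gamma$ and misses $B$. So $\gamma$ is contractible in $X\sm B$, and
$\Theta$ is trivial over $R$. The closures of the two sheets are copies of
$\overline R$, glued along $\partial\overline R\subset B$.
\end{proof}

Fix an orientation of each $\hat R$.

\begin{proposition}\label{prop:form}
We have $\hat R\cdot\hat R=-2\chi(R)$, and $\hat R\cdot\hat R'=0$ for
$R\neq R'$.
\end{proposition}

\begin{proof}
Take a vector field $v$ on $S$ with non-degenerate zeros, which is non-zero and
tangent to $\Gamma$ along $\Gamma$. Then $\ii v$ is tangent to $B$ along
$\Gamma$, so it extends to a vector field on $X$ tangent to $B$. (In the charts
\eqref{eq:chart}, extend it independently of $x_3$ and $x_4$; then use a
partition of unity.) The flow $\varphi_s$ of this field preserves $B$, and
therefore lifts to a continuous isotopy $\tilde\varphi_s$ of $Y$.

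For small $s>0$, the spheres $S$ and $\varphi_s(S)$ meet only at the zeros of
$v$, which are fixed by the flow and lie off $\Gamma$. They meet transversely,
and the sign at a zero $x$ is $-\operatorname{ind}_xv$: if $(e_1,e_2)$ is a
basis of $T_xS$, then $(e_1,e_2,\ii e_1,\ii e_2)$ is a negative basis of $T_xX$.
This sign does not depend on the orientation of $S$.

It follows that $\tilde\varphi_s(\hat R)$ misses $\hat R'$ for $R'\neq R$, and
that it meets $\hat R$ in two points of sign $-\operatorname{ind}_xv$ over each
zero $x\in R$. By the Poincar\'e--Hopf theorem, the indices of the zeros in $R$
add up to $\chi(R)$.
\end{proof}

\begin{proposition}\label{prop:free}
The classes $[\hat R]$ with $\chi(R)\leqslant0$ are linearly independent in
$H_2(Y;\RR)$.
\end{proposition}

\begin{proof}
Otherwise, some combination of them with coprime integer coefficients is a
torsion class. By Lemma~\ref{lem:transfer}(ii), this class vanishes modulo $2$.
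Let $W\neq\varnothing$ be the union of the $\overline R$ whose coefficient is
odd. Modulo $2$ we have $[\hat R]=t_*[\overline R]$, so
Lemma~\ref{lem:transfer}(i) gives $[W]=0$ in $H_2(X,B;\ZZ/2)$. Hence
$[\partial W]=0$ in $H_1(B;\ZZ/2)$.

Now $W\neq S$, because $\chi(W)\leqslant0$. So $\partial W$ is a non-empty union
of circles of $\Gamma$. Being null-homologous modulo $2$, it separates $B$. This
is impossible, since $B\sm\Gamma$ is connected and dense in $B$.
\end{proof}

\subsection*{Counting the ovals}

\begin{theorem}\label{thm:main}
Every $Q$-flexible curve $F$ of odd degree $m$ satisfies
$$\ell^0+\ell^-\leqslant\frac{(m-1)^2}{4}.$$
Equality can hold only for $m=1$, and $F$ is then of type I.
\end{theorem}

\begin{proof}
Suppose first that $F$ has an oval. The component of $\RP^2\sm\RR F$ adjacent to
$J$ is then a disc with at least one hole. So exactly $\ell^0+\ell^-+1$
components of $\RP^2\sm\RR F$ have $\chi\leqslant0$. Each lies in the open disc
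$\RP^2\sm J$, and hence lifts to two regions homeomorphic to it.

By Propositions~\ref{prop:form} and~\ref{prop:free}, the corresponding classes
$[\hat R]$ span a subspace of $H_2(Y;\RR)$ of dimension $2(\ell^0+\ell^-+1)$, on
which the intersection form is positive semi-definite. Such a subspace meets a
maximal negative definite subspace only in $0$. Therefore
$$2(\ell^0+\ell^-+1)\leqslant b_2^+(Y)=\frac{(m-1)^2}{2}+1,$$
which gives $\ell^0+\ell^-<(m-1)^2/4$.

If $F$ has no oval, then $\ell^0+\ell^-=0$. The inequality holds, and it is an
equality only for $m=1$. In that case $F$ is a sphere and the circle $J$
separates it, so $F$ is of type I.
\end{proof}

\section{Further comments}\label{sec:further}

\subsection*{Relation with the original proof}

The quotient of $X$ by its complex conjugation is the double cover of
$\CP^2/\conj$ branched along $Q/\conj$, which is the manifold
$\overline{\CP}{}^2$ of [Saint-Criq 2024]. The images of $\tilde F$ and of one
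checkerboard half of $S\sm\Gamma$ form his Arnold surface, and the image of $E$
is the projective plane that he adds to it. Staying in $X$ keeps every surface
closed or planar, and reduces the numerical work to Proposition~\ref{prop:b2}.
The original argument allows for one linear relation among its cycles when $F$
is of type I, whereas Proposition~\ref{prop:free} excludes every relation among
ours. This accounts for the improved bound $(m-1)^2/4-1$ for $m\geqslant3$.

\subsection*{Curves that are not $Q$-flexible}

Let $F$ be any flexible curve of odd degree $m$ that has an oval and meets $Q$
transversely, in $n$ points. Then $n\geqslant F\cdot Q=2m$. The signs of these
points played no role above, and their number entered only through
$\chi(B)=2\chi(F)+2-3n$. The same proof therefore gives
$$\ell^0+\ell^-\leqslant\frac{(m-1)^2}{4}-\frac12+\frac34(n-2m).$$

\section*{References}
\small
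\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}

\item {[Arnold 1971]} V. I. Arnold, On the arrangement of ovals of real plane
algebraic curves, involutions of four-dimensional smooth manifolds, and the
arithmetic of integral quadratic forms, \emph{Funct. Anal. Appl.} \textbf{5},
169--176.

\item {[Hirzebruch 1969]} F. Hirzebruch, The signature of ramified coverings, in
\emph{Global Analysis (Papers in Honor of K. Kodaira)}, Univ. Tokyo Press,
253--265.

\item {[Lee and Weintraub 1995]} R. Lee and S. H. Weintraub, On the homology of
double branched covers, \emph{Proc. Amer. Math. Soc.} \textbf{123}:4,
1263--1266.

\item {[Mikhalkin 1992]} G. Mikhalkin, The complex separation and extensions of
Rokhlin congruence for curves on surfaces, arXiv:alg-geom/9206009.

\item {[Rokhlin 1971]} V. A. Rokhlin, Two-dimensional submanifolds of
four-dimensional manifolds, \emph{Funct. Anal. Appl.} \textbf{5}, 39--48.

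\item {[Saint-Criq 2024]} A. Saint-Criq, A Viro--Zvonilov-type inequality for
$Q$-flexible curves of odd degree, \emph{Pacific J. Math.} \textbf{328}:1,
157--192; arXiv:2212.05323.

\item {[Viro 1984]} O. Ya. Viro, Progress during the last five years in the
topology of real algebraic varieties, in \emph{Proceedings of the International
Congress of Mathematicians (Warsaw, 1983)}, PWN, 603--619.

\item {[Viro and Zvonilov 1992]} O. Ya. Viro and V. I. Zvonilov, An inequality
for the number of nonempty ovals of a curve of odd degree, \emph{Algebra i
Analiz} \textbf{4}:3, 159--170.

\item {[Zvonilov 1979]} V. I. Zvonilov, Strengthened Petrovskii and Arnol'd
inequalities for curves of odd degree, \emph{Funktsional. Anal. i Prilozhen.}
\textbf{13}:4, 31--39.

\item {[Zvonilov 2022]} V. I. Zvonilov, Viro--Zvonilov inequalities for flexible
curves on an almost complex four-dimensional manifold, \emph{Lobachevskii J.
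Math.} \textbf{43}:3, 720--727; arXiv:2201.03088.

\end{list}

\end{document}
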